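\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Faithful Representations and Simplicity\\ of Confluent Cherednik Algebras of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We place the confluent Cherednik algebras $\cH_{\rm V}$, $\cH_{\rm III}$, $\cH_{\rm III}^{D_7}$, $\cH_{\rm III}^{D_8}$ in a family of arbitrary rank $n$, which also contains the double affine Hecke algebra of type $\check C_nC_n$. The basic representation is faithful exactly when $q$ is not a root of unity. We determine all parameter values for which \emph{every} non-zero representation is faithful, that is, for which the algebra is simple.
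\end{abstract}

\section{Introduction}

This paper gives a necessary and sufficient condition for the simplicity of a family of Cherednik algebras of rank $n\ge1$, defined as follows. Let $\cA=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. The affine Weyl group $W=\langle s_0,\dots,s_n\rangle$ of type $\tilde C_n$ acts on $\cA$ by
\[
s_0\colon z_1\mapsto q/z_1,\qquad s_i\colon z_i\leftrightarrow z_{i+1}\quad(0<i<n),\qquad s_n\colon z_n\mapsto 1/z_n .
\]
Fix $q,t\in\C^*$ (with $t=1$ if $n=1$) and two non-zero polynomials $p_0(z)=\gamma_0+\gamma_1z+\gamma_2z^2$ and $p_n(z)=\beta_0+\beta_1z+\beta_2z^2$. For $0<i<n$ put
\begin{gather*}
c_0=\frac{p_0(z_1)}{z_1^2-q},\qquad c_i=\frac{z_{i+1}-tz_i}{z_{i+1}-z_i},\qquad c_n=\frac{p_n(z_n)}{1-z_n^2},\\
(\tau_0,\tau_0')=(-\gamma_0/q,-\gamma_2),\qquad(\tau_i,\tau_i')=(t,-1),\qquad(\tau_n,\tau_n')=(-\beta_2,-\beta_0).
\end{gather*}
The algebra $\cH$ is generated by commuting elements $X_1^{\pm1},\dots,X_n^{\pm1}$ and by $T_0,\dots,T_n$, subject to the braid relations of $W$ for the $T_i$ and to
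\begin{gather}
(T_i-\tau_i)(T_i-\tau_i')=0,\label{quad}\\
T_if(X)-(s_if)(X)T_i=\big((\tau_i-c_i)(f-s_if)\big)(X),\qquad f\in\cA.\label{cross}
\end{gather}
For non-zero $a,b,c,d$ we single out the following cases:
\begin{itemize}\itemsep=0pt
\item $\cH_{\rm VI}$: $p_n=(1-az)(1-bz)$ and $p_0=(z-c)(z-d)$;
\item $\cH_{\rm V}$: $p_n=(1-az)(1-bz)$ and $p_0=z(z-c)$;
\item $\cH_{\rm III}$: $p_n=(1-az)(1-bz)$ and $p_0=-z$;
\item $\cH_{\rm III}^{D_7}$: $p_n=1-az$ and $p_0=-z$;
\item $\cH_{\rm III}^{D_8}$: $p_n=1$ and $p_0=-z$.
\end{itemize}
The first is Sahi's algebra of type $\check C_nC_n$ \cite{Sa}, with rescaled generators. For $n=1$ the other four are Mazzocco's confluent algebras \cite{M1} in the presentation of \cite{M2}. Indeed, \eqref{cross} for $(i,f)=(1,z)$ and $(0,z^{-1})$ gives their relations between the $T_i$ and $X$, and implies \eqref{cross} for all $f$.

The main result of \cite{M2} is that these four rank one algebras act faithfully on $\cA$ when $q$ is not a root of unity. Theorem~\ref{th:basic} extends this to all ranks and parameters, by the standard triangularity argument \cite{Ch1,Sa}. Our main result, Theorem~\ref{th:main}, says exactly when all non-zero representations are faithful. For example, this holds for $\cH_{\rm III}^{D_7}$ and $\cH_{\rm III}^{D_8}$ in rank one whenever $q$ is not a root of unity. To our knowledge the criterion is new for $n\ge2$ even for Sahi's algebra.

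The closest earlier results are the following. Oblomkov and Stoica \cite{OS} classified the finite-dimensional irreducible modules of $\cH_{\rm VI}$ for $n=1$, and our condition in that case is essentially theirs. For $n\ge 2$, Kasatani \cite{Ka} proved that the basic representation of $\cH_{\rm VI}$ is irreducible off an explicit union of hypersurfaces, and analysed it at their generic points. Cherednik \cite{Ch2} studied the same question for reduced root systems. Berest, Etingof and Ginzburg \cite{BEG} proved that a rational Cherednik algebra is simple when the associated Hecke algebra is semisimple. For other results on the confluent algebras and on the related nil-DAHA, see \cite{KM,CO}.

Our non-faithful modules come from vanishing conditions of the kind used in \cite{FJMM,Ka}. For the converse we use Lusztig's completions \cite{Lu} and the description of weight spaces by chambers of a hyperplane arrangement, as in \cite{Ch1,VV,Li,We}. The difficulty is that bounded chambers occur even when $\cH$ is simple, at weights with non-trivial stabiliser. We show that no module is confined to them, by a nilpotency argument in Section~\ref{se:gen} and by dual bases in Section~\ref{se:int}. Neither argument uses the operators $Y$, so the most degenerate algebras need no separate treatment.

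\section{The basic representation of $\cH$}

\begin{Theorem}\label{th:basic}
For all values of the parameters, the formulas
\begin{equation}\label{rep}
X_j\mapsto z_j,\qquad T_i\mapsto\tau_i+D_i,\qquad D_i:=c_i(s_i-1),
\end{equation}
define a representation of $\cH$ on $\cA$. It is faithful if and only if $q$ is not a root of unity.
\end{Theorem}

Let $\mathcal K=\C(z_1,\dots,z_n)\rtimes W$ be the crossed product, and let $T_w$ be the product of the $T_i$ along a reduced word for $w$.

\begin{Lemma}\label{lm:pbw}
Formulas \eqref{rep} embed $\cH$ in $\mathcal K$. The $T_w$ are a basis of $\cH$ as a left and as a right $\cA$-module. Moreover $\C(z)\cH=\mathcal K$ and $\cH\cap\C(z)=\cA$.
\end{Lemma}

\begin{proof}
Relation \eqref{cross} is immediate. Relation \eqref{quad} follows from $D_i^2=-(c_i+s_i(c_i))D_i$ and $c_i+s_i(c_i)=\tau_i-\tau_i'$. For $\cH_{\rm VI}$ with generic parameters, \eqref{rep} are Noumi's operators up to scalars, and these satisfy the braid relations \cite{No,Sa}. The braid relations are algebraic in the parameters and homogeneous in each of $p_0$ and $p_n$, so they hold for all values.

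By the defining relations, the $T_w$ span $\cH$ over $\cA$ on either side. The image of $T_w$ is a non-zero rational function times $w$, plus terms of smaller length. All the claims follow from this triangularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basic}]
The $D_i$ preserve $\cA$. If $q$ is not a root of unity, distinct elements of $W$ give distinct ring homomorphisms $\cA\to\C(z)$. These are linearly independent over $\C(z)$, so Lemma~\ref{lm:pbw} gives faithfulness. If $q$ is a root of unity, some translation $w\ne1$ acts trivially on $\cA$. By Lemma~\ref{lm:pbw} we have $f\cdot(w-1)\in\cH$ for some $f\ne0$, and this element acts as zero.
\end{proof}

\begin{Lemma}\label{lm:meet}
If $q$ is not a root of unity, every non-zero two-sided ideal $I$ of $\cH$ satisfies $I\cap\cA\ne0$.
\end{Lemma}

\begin{proof}
Choose a non-zero $h=\sum f_ww\in I$ with the fewest terms. If $v\neq w$ both occur, take $f\in\cA$ with $v(f)\ne w(f)$. Then $hf-w(f)h\in I$ is non-zero and shorter. Hence $h=f_ww$. Now multiply $h$ by a non-zero element $f'w^{-1}$ of $\cH$.
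\end{proof}

\section{Resonant parameters and simplicity of $\cH$}

\begin{Definition}
A \emph{zero} is a non-zero root of $p_0$ or $p_n$; a double root counts as two different zeros. Let $\mathsf D$ be the group of maps $(v,\eta)\mapsto(q^kv^{\pm1},k\pm\eta)$, $k\in\Z$, of $\C^*\times\R$. The \emph{marks} of a zero $\rho$ are the points in the $\mathsf D$-orbit of $(\rho,0)$ if $\rho$ belongs to $p_n$, and of $(\rho,\frac12)$ if it belongs to $p_0$. We call $\eta$ the \emph{position} of a mark $(v,\eta)$. The parameters are \emph{resonant} if at least one of the following holds:
\begin{itemize}\itemsep=0pt
\item[(R1)] $t\notin q^\Z$, and $t^lq^k=1$ for some integers $2\le l\le n$ and $k\ne0$;
\item[(R2)] two different zeros have marks $(v,\eta)$ and $(t^jv,\eta')$ with $|j|<n$ and $\eta\ne\eta'$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{th:main}
Every non-zero representation of $\cH$ is faithful, equivalently $\cH$ is simple, if and only if $q$ is not a root of unity and the parameters are not resonant.
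\end{Theorem}

To make (R2) explicit, put
\[
\Lambda=\{t^jq^k: |j|<n,\ k\in\Z\},\qquad\Lambda'=\{t^jq^k:|j|<n,\ k\in\Z\setminus\{0\}\}.
\]

\begin{Corollary}
Suppose that $q$ is not a root of unity and that {\rm(R1)} fails. Then:
\begin{itemize}\itemsep=0pt
\item $\cH_{\rm VI}$ is simple if and only if $ab,\,a/b,\,cd/q,\,c/d\notin\Lambda'$ and $ac^{\pm1}$, $ad^{\pm1}$, $bc^{\pm1}$, $bd^{\pm1}\notin\Lambda$;
\item $\cH_{\rm V}$ is simple if and only if $ab,\,a/b\notin\Lambda'$ and $ac^{\pm1},bc^{\pm1}\notin\Lambda$;
\item $\cH_{\rm III}$ is simple if and only if $ab,\,a/b\notin\Lambda'$;
\item $\cH_{\rm III}^{D_7}$ and $\cH_{\rm III}^{D_8}$ are simple.
\end{itemize}
Whenever $\cH$ is simple, its basic representation is irreducible.
\end{Corollary}

The last statement holds because a submodule $\mathfrak b\subset\cA$ is an ideal of $\cA$, and $\mathfrak b$ annihilates $\cA/\mathfrak b$.

From now on $q$ is not a root of unity. This section proves that resonance prevents simplicity. The converse occupies Sections~\ref{se:wall}--\ref{se:end}.

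We let $W=\mathsf D\wr S_n$ act on pairs $(u,y)\in(\C^*)^n\times\R^n$, with $\mathsf D$ acting on each $(u_i,y_i)$. The \emph{walls} in $\R^n$ are the hyperplanes $y_i\pm y_j=k$ and $2y_i=k$, $k\in\Z$. A point is \emph{generic} if it lies on no wall. The fundamental alcove is $A_0=\{\frac12>y_1>\dots>y_n>0\}$. For $y\in wA_0$ we put
\[
x(u,y)=w^{-1}u .
\]
This depends only on the $W$-orbit of $(u,y)$.

\begin{Lemma}\label{lm:flip}
The isomorphism class of $\cH$ is unchanged if we replace $t$ by $t^{-1}$, or a zero $\rho$ of $p_n$ by $1/\rho$, or a zero $\rho$ of $p_0$ by $q/\rho$.
\end{Lemma}

\begin{proof}
In the three cases put, respectively, $\phi_i=1-tz_i/z_{i+1}$ for $0<i<n$, or $\phi_n=z_n-\rho$, or $\phi_0=z_1-\rho$. Put $\phi_i=1$ for the other indices, and let $\kappa_i=s_i(\phi_i)/\phi_i$. The elements $\kappa_is_i$ are involutions. They satisfy the braid relations, because both sides of such a relation acquire the same product over the positive roots of a rank two system.

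So $s_i\mapsto\kappa_is_i$ defines an automorphism of $\mathcal K$ over $\C(z)$. It sends $D_i$ to $c_i\kappa_i(s_i-1)+c_i(\kappa_i-1)$. Here $c_i(\kappa_i-1)\in\cA$, and $c_i\kappa_i$ is a unit of $\cA$ times the function $c_i$ for the new parameters. Since $\cH$ is generated by $\cA$ and the $D_i$, the lemma follows.
\end{proof}

\begin{Lemma}\label{lm:res}
If the parameters are resonant, $\cH$ is not simple.
\end{Lemma}

\begin{proof}
Call a mark a \emph{floor} if it is the image of $(\rho,0)$ under a translation in $\mathsf D$, or of $(\rho,\frac12)$ under a reflection. Call it a \emph{ceiling} if it arises in one of the two other ways. Replacing a zero as in Lemma~\ref{lm:flip} exchanges its floors and ceilings. For given $u$, call the following inequalities \emph{blocked}:
\begin{itemize}\itemsep=0pt
\item $y_i>y_j-k$, if $u_j=tq^ku_i$;
\item $y_i>\eta$, if $(u_i,\eta)$ is a floor;
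\item $y_i<\eta$, if $(u_i,\eta)$ is a ceiling.
\end{itemize}
If a blocked inequality holds on $wA_0$ and fails on $ws_iA_0$, then the numerator of $c_i$ vanishes at $w^{-1}u$.

Suppose that $u$ has trivial stabiliser and that $U\ne\emptyset$ is defined by blocked inequalities. Let $V=\{x(u,y):y\in U\text{ generic}\}$. For $x\in V$ we have $(D_if)(x)=c_i(x)(f(s_ix)-f(x))$, and either $c_i(x)=0$ or $s_ix\in V$. So the Laurent polynomials vanishing on $V$ form a submodule of $\cA$.

Assume (R2). By Lemma~\ref{lm:flip} we may suppose that $\eta>\eta'$, that $0\le j<n$, that $(v,\eta)$ is a ceiling and that $(t^jv,\eta')$ is a floor. Take
\[
u=(v,tv,\dots,t^jv,u_{j+2},\dots,u_n),\qquad U=\{\eta>y_1>\dots>y_{j+1}>\eta'\}.
\]
Since $y_1$ is bounded on $U$, the product $f$ of all $q^kz_i^{\pm1}-v$ with $|k|\le K$ vanishes on $V$, for some $K$ depending only on $U$. Let $t,v,u_{j+2},\dots,u_n$ vary, and move the two zeros so that they keep these marks. For a Zariski dense set of values $u$ has trivial stabiliser. Hence, for a fixed generic $y\in U$ and every word $h$ in the generators, $(hf)(x(u,y))=0$ on a dense set of values. This expression is a regular function of the values, so it vanishes identically.

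Assume (R1). We may take $l$ to be the order of $t$ modulo $q^\Z$, and $k>0$ by Lemma~\ref{lm:flip}. Take
\[
u=(v,tv,\dots,t^{l-1}v,u_{l+1},\dots,u_n),\qquad U=\{y_1>\dots>y_l>y_1-k\},
\]
with $v,u_{l+1},\dots,u_n$ chosen so that the stabiliser is trivial. Since $y_1-y_2$ is bounded on $U$, a finite product $f$ of factors $q^{k'}z_i^{\pm1}z_j^{\pm1}-t$ with $i\ne j$ vanishes on $V$.

In both cases $f\ne0$ generates a proper submodule $\mathfrak b\subset\cA$. Then $f(X)$ annihilates the non-zero module $\cA/\mathfrak b$.
\end{proof}

\section{Weight spaces and wall crossing}\label{se:wall}

In Sections~\ref{se:wall}--\ref{se:int} we extend scalars to an algebraically closed field $\F\supset\C$ and fix $u\in(\F^*)^n$. Its stabiliser $G\subset W$ is finite. We also fix a non-zero $\cH$-module $M$ which is the direct sum of its generalised $X$-weight spaces $M_x$, $x\in Wu$. For generic $y$ put
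\[
M(y)=M_{x(u,y)},\qquad\Sigma=\{y:M(y)\ne0\}.
\]
We may replace $u$ by $wu$ at will, which replaces $\Sigma$ by $w\Sigma$.

\begin{Definition}
A wall is \emph{reflecting} if its reflection fixes $u$. The wall $y_i\pm y_j=k$ is \emph{active} if $u_iu_j^{\pm1}\in\{tq^k,t^{-1}q^k\}$. The wall $y_i=\eta$ is \emph{active} if $(u_i,\eta)$ is a mark. A \emph{chamber} is a connected component of the complement of the active walls. A \emph{cluster} is a connected component of the graph on $\{1,\dots,n\}$ which joins $i$ to $j$ when $u_iu_j$ or $u_i/u_j$ lies in $q^\Z\{1,t,t^{-1}\}$.
\end{Definition}

There are finitely many active or reflecting walls, and each involves the coordinates of only one cluster. So every chamber is a product of polyhedra, one for each cluster.

Let $\mathbf A$ be the product of the completions $\hat\cA_x$, $x\in Wu$, with idempotents $1_x$. Put $\cO=\hat\cA_u$ and $L=\operatorname{Frac}\cO$. The right-hand side of \eqref{cross} lies in $\mathbf A$ for every $f\in\mathbf A$. Hence $\mathbf H=\bigoplus_w\mathbf AT_w$ is a subalgebra of $(\prod_x\operatorname{Frac}\hat\cA_x)\rtimes W$. As in Lemma~\ref{lm:pbw}, it is presented by the relations of $\cH$ with $\mathbf A$ in place of $\cA$. It acts on $M$, because on a given vector \eqref{cross} involves only finite jets of $f$ at finitely many points.

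For $y\in wA_0$ and $y'\in w'A_0$ define
\[
\cH(y',y)=1_u\,w'\,\mathbf H\,w^{-1}1_u\subset L\rtimes G .
\]
The element $1_uw'hw^{-1}1_u$ acts from $M(y)$ to $M(y')$ as $1_{w'^{-1}u}\,h\,1_{w^{-1}u}$. We have $\cH(y'',y')\cH(y',y)\subset\cH(y'',y)$, compatibly with these actions. Also $\cO\subset\cH(y,y)$, and $g\in\cH(gy,y)$ for $g\in G$.

Suppose that $w'=ws_i$, and let $s=ws_iw^{-1}$ be the reflection in the wall between the two alcoves. Put $c(y',y)=w'(c_i)$. The denominator of this function vanishes at $u$ exactly when the wall is reflecting. The numerator of $c(y',y)$ or of $c(y,y')$ vanishes at $u$ exactly when the wall is active. Since $w'D_iw^{-1}=c(y',y)(1-s)$, the space $\cH(y',y)$ contains
\[
\psi(y',y)=\begin{cases}c(y',y)&\text{if the wall is not reflecting},\\ c(y',y)(1-s)&\text{if it is reflecting}.\end{cases}
\]
For arbitrary generic $y,y'$, define $c(y',y)$ and $\psi(y',y)$ as the products along a minimal gallery of alcoves from $y$ to $y'$.

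\begin{Lemma}\label{lm:wall}
\begin{itemize}\itemsep=0pt
\item[\rm(a)] Crossing a wall that is neither active nor reflecting gives an isomorphism of $\cO$-modules $M(y)\cong M(y')$. If $\Sigma$ meets a chamber, it contains all generic points of that chamber.
\item[\rm(b)] If $y$ and $y'$ are separated by a single wall, which is not reflecting, and $M(y')=0$, then $c(y,y')c(y',y)$ annihilates $M(y)$.
\item[\rm(c)] For any choice of minimal galleries, the elements $\psi(y',gy)g$, $g\in G$, form a left $\cO$-basis of $\cH(y',y)$, and the elements $g^{-1}\psi(gy',y)$ form a right $\cO$-basis. Both bases are triangular with respect to the lengths of the galleries. Their leading terms are $c(y',gy)g$ and $g^{-1}c(gy',y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
In the situation of (a), $\psi(y',y)$ and $\psi(y,y')$ are units of $\cO$. Crossing a reflecting wall does not change $x(u,y)$. This proves (a). In (b) the product factors through $M(y')$.

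For (c), filter $\mathbf H$ by length. We have $T_vf\equiv v(f)T_v$ modulo shorter terms. By induction on length, the elements $1_{x'}T_v1_x$ with $vx=x'$ span $1_{x'}\mathbf H1_x$ on either side. They are independent by triangularity. Take $x=w^{-1}u$, $x'=w'^{-1}u$ and $v=w'^{-1}gw$. Then $\psi(y',gy)g$ corresponds to a reduced product of the $D_i$ for $v$ with idempotents inserted, and this agrees with $1_{x'}T_v1_x$ modulo shorter terms. Finally, $g^{-1}\psi(gy',y)=\psi(y',g^{-1}y)g^{-1}$.
\end{proof}

In view of (a), we say simply that $\Sigma$ \emph{contains} a chamber if it meets it.

\section{Unbounded chambers for $t\notin q^{\Z\setminus\{0\}}$}\label{se:gen}

\begin{Proposition}\label{pr:gen}
Suppose that the parameters are not resonant and $t\notin q^{\Z\setminus\{0\}}$. Let $C$ be a cluster. Then $\Sigma$ contains a chamber whose $C$-factor is unbounded. If the $u_i$, $i\in C$, are transcendental over $\C$, then the $C$-factor of every chamber is an open cone.
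\end{Proposition}

The main step is the following lemma, which holds for all $t$.

\begin{Lemma}\label{lm:escape}
Let $P$ be a non-empty set of indices. Let $(\zeta,\lambda)$ be either a constant in $\F^*\times(\frac12\Z\setminus\{0\})$, or $(t^{\pm1}z_{i^*},y_{i^*})$ for an index $i^*\notin P$. Suppose that every active or reflecting wall involving some $y_i$, $i\in P$, has one of these forms:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $y_i=\pm y_j$ with $j\in P$;
\item[\rm(ii)] $y_i=0$, and it is not active;
\item[\rm(iii)] $\pm y_i=\lambda$, it is not reflecting, and across it $c(y,y')c(y',y)$ is a unit of $\cO$ times $z_i^{\pm1}-\zeta$.
\end{itemize}
Then $\Sigma$ contains a chamber on which some $y_i$, $i\in P$, is unbounded.
\end{Lemma}

\begin{proof}
Suppose not. Then every $y\in\Sigma$ has $|y_i|<|\lambda|$ for all $i\in P$. Otherwise the largest $|y_i|$ could be increased indefinitely without crossing an active wall.

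Fix $y\in\Sigma$. Replacing $(\zeta,\lambda)$ by $(\zeta^{-1},-\lambda)$ if necessary, assume $\lambda>0$ at $y$. Multiply the $y_i$, $i\in P$, by a small positive number, so that they are closer to $0$ than any other coordinate is to $\Z$. We remain in the same chamber. Let $y\in wA_0$, put $i_0=n-|P|+1$, and let $\Gamma$ be the group of signed permutations of $P$. Then $w^{-1}\Gamma w=\langle s_{i_0},\dots,s_n\rangle$. Thus
\[
M'=\sum_{\gamma\in\Gamma}M(\gamma y)\ne0
\]
is stable under the $X_j$ and under $T_{i_0},\dots,T_n$. On each summand $\zeta$ acts as the same monomial $Z=w^{-1}(\zeta)$ in $X_1,\dots,X_{i_0-1}$.

We claim that $X_{i_0}=Z$ on $M'$. At the point $\gamma y$, let $\epsilon y_i$ be the largest of the numbers $\pm y_j$, $j\in P$. Then $X_{i_0}$ acts on $M(\gamma y)$ as $z_i^\epsilon$. Increase $\epsilon y_i$ until it just exceeds $\lambda$, where the weight space is zero. The only wall on the way that can be active or reflecting is $\epsilon y_i=\lambda$. By Lemma~\ref{lm:wall}(a),(b), $z_i^\epsilon-\zeta$ annihilates $M(\gamma y)$. This proves the claim.

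By (ii), $p_n(X_n)$ is invertible on $M'$. Hence
\[
\partial=X_np_n(X_n)^{-1}(T_n-\tau_n)=\frac{z_n}{1-z_n^2}(s_n-1)
\]
acts on $M'$. This is the operator $T_n$ for the polynomial $p_n=z$. After multiplication by the sum of the $1_x$ with $x\in\langle s_{i_0},\dots,s_n\rangle w^{-1}u$, its relations become identities in $\mathbf H$. So on $M'$ it satisfies the braid relations with $T_{i_0},\dots,T_{n-1}$, and
\begin{equation}\label{nil}
\partial^2=0,\qquad\partial X_n-X_n^{-1}\partial=1 .
\end{equation}

Let $B\subset\operatorname{End}M'$ be the algebra generated by $T_{i_0},\dots,T_{n-1},\partial$ and by $Z^{\pm1}$, which commute with them. The quadratic and braid relations preserve the number of letters $\partial$, and they reduce every word to a combination of reduced words. A reduced word in $\langle s_{i_0},\dots,s_n\rangle$ contains $s_n$ at most $|P|$ times. Therefore the ideal $B\partial B$ is nilpotent.

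On the other hand, \eqref{quad} and \eqref{cross} give $X_{i+1}=t^{-1}T_iX_iT_i$ for $0<i<n$. Since $X_{i_0}=Z$, we get $X_n^{\pm1}\in B$. Then \eqref{nil} gives $1\in B\partial B$. Hence $M'=0$, a contradiction.
\end{proof}

The lemma also holds \emph{with centre $k/2$}, for any $k\in\Z$. This means that $0$ is replaced by $k/2$, and the sign changes by $(z_i,y_i)\mapsto(q^k/z_i,k-y_i)$. A translation reduces this to $k\in\{0,1\}$. The substitution $(z_i,y_i)\mapsto(q^{1/2}/z_{n+1-i},\frac12-y_{n+1-i})$ carries $\cH$ to an algebra of the same form and exchanges these two cases.

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
The assumptions on $t$ give
\begin{equation}\label{star}
t^l=q^k,\quad|l|\le n\quad\Longrightarrow\quad k=0 .
\end{equation}

\emph{Step 1: the walls of $C$.}
Call $v$ and $q^kv^{\pm1}$ equivalent. The class of $v$ is adjacent only to those of $tv$ and $t^{-1}v$. So after acting by $W$ we may write
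\[
u_i=vt^{l_i},\qquad1\le l_i\le d\qquad(i\in C),
\]
where $vt,\dots,vt^d$ are pairwise inequivalent and each \emph{level} $l$ occurs $N_l\ge1$ times. Thus $d\le\sum N_l\le n$. By \eqref{star}, an active or reflecting wall $y_i-y_j=k$ of $C$ has $k=0$.

Call a pair of integers $(r,k)$ with $v^2t^r=q^k$ a \emph{mirror}, of position $k/2$, if $|l_i+l_j-r|\le1$ for some $i\ne j$ in $C$, or $2l_i=r$ for some $i\in C$. Mirrors account for all active or reflecting walls $y_i+y_j=k$, and for all reflecting walls $2y_i=k$. Since the levels are inequivalent, either $r\in\{1,2\}$ (a \emph{left} mirror) or $r\in\{2d,2d+1\}$ (a \emph{right} mirror). By definition,
\begin{equation}\label{ends}
N_1\ge3-r\ \text{ for a left mirror},\qquad N_d\ge r-2d+1\ \text{ for a right mirror}.
\end{equation}
Inverting all $u_i$, $i\in C$, exchanges left and right. Call a level $l$ \emph{fixed} if there is a mirror with $r=2l$. Only $1$ and $d$ can be fixed.

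The remaining active walls come from marks $(vt^l,\eta)$ with $1\le l\le d$, which we call the \emph{marks of $C$}. Those belonging to one zero lie at a single level. There is at most one of them unless that level is fixed, in which case they form an orbit under its mirror.

If all mirrors and marks of $C$ have one position $\eta$, then all active walls of $C$ pass through $(\eta,\dots,\eta)$. Every $C$-factor is then a cone and we are done. This covers transcendental $v$, for which there are no mirrors or marks. From now on assume that two different positions occur.

\emph{Step 2: if two mirrors have different positions, then $N_j=1$ for some $1<j<d$.}
Let the mirrors be $(r,k)$ and $(r',k')$ with $r\le r'$. Then $t^{r'-r}=q^{k'-k}$, so $r'-r>n$ by \eqref{star}. Hence the first is a left mirror and the second is a right mirror. If there were no such $j$, then \eqref{ends} would give $\sum N_l\ge r'-r>n$.

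\emph{Step 3: it suffices to find a left mirror $(r,k)$ and a non-fixed level $j\ge2$ with $N_j=1$, such that no mark of $C$ lies below level $j$.}
Let $i^*$ be the index at level $j$, and put $P=\{i\in C:l_i<j\}$. The elements $vt,\dots,vt^d$ and $vt^{r-j}$ are distinct modulo $q^\Z$. So $t$ has order greater than $d\ge2$ modulo $q^\Z$. Consequently the left mirror is unique, $t^2\ne1$, and $y_i=y_{i'}$ can be active or reflecting only if $|l_i-l_{i'}|\le1$.

A right mirror involves only level $d$, or levels $d-1$ and $d$ when $d$ is fixed. In neither case does it involve $P$. So the only active or reflecting walls joining $P$ to the other indices are $y_i=y_{i^*}$ for $l_i=j-1$ and, if $j=r=2$, their images under the mirror. Lemma~\ref{lm:escape} applies with centre $k/2$ and $(\zeta,\lambda)=(t^{-1}z_{i^*},y_{i^*})$.

\emph{Step 4: the marks of $C$ belong to at most one zero.}
Since two positions occur, there is a mirror. Suppose first that all mirrors have the same position $k/2$. Then there is a mark $(\zeta,\lambda)$ of $C$ with $\lambda\ne k/2$, and the only other possible mark is its mirror image. Their walls are not reflecting, and $c(y,y')c(y',y)$ vanishes on them to first order because only one zero contributes. Lemma~\ref{lm:escape} applies with $P=C$ and centre $k/2$.

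Otherwise take $j$ from Step 2. The marks lie at a single level, so after exchanging left and right we may assume that none lies below $j$. Step 3 applies.

\emph{Step 5: the marks of $C$ belong to at least two zeros.}
Since (R2) fails and $d\le n$, all marks of $C$ have the same position $\eta$. So there is a mirror $(r,k)$ with $k\ne2\eta$, and we may assume it is a left mirror. Let $l$ be the lowest level carrying a mark, and let $l'\ge l$ be the level of a mark of another zero. The first zero also has the mark $(vt^{r-l},k-\eta)$. Since (R2) fails, $l+l'-r\ge n$.

Suppose that $l=d$ and this level is fixed. Its mirror preserves the marks of $C$, so it has position $\eta$. Then Step 2 provides a level $j$ as in Step 3.

Otherwise the levels $2,\dots,l$ are not fixed. If each of them occurred at least twice, then \eqref{ends} would give
\[
n\ge(3-r)+2(l-1)+(l'-l)=l+l'-r+1>n .
\]
So $N_j=1$ for some $2\le j\le l$, and Step 3 applies.
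\end{proof}

\section{Unbounded chambers for $t=q^m$}\label{se:int}

\begin{Proposition}\label{pr:int}
Suppose that $n\ge2$, that $t=q^m$ with $m\ne0$, and that the parameters are not resonant. Then $\Sigma$ contains a chamber which contains a non-empty open cone.
\end{Proposition}

After acting by $W$, we may assume that $u_i$ has a constant value $v_C$ on each cluster $C$. At most one zero has a mark of the form $(v_C,\eta)$. Indeed, if another zero had a mark $(v_C,\eta')$, it would also have the mark $(tv_C,\eta'+m)$, and one of the two would give (R2).

Call $C$ \emph{marked} if there is such a mark, and \emph{mirrored} if $v_C^2=q^k$ for some $k$. Shift the real coordinates of $C$ by $k/2$ if it is mirrored, and by $\eta$ if it is marked but not mirrored. Put $\xi_i=\log(z_i/u_i)$, so that $\cO=\F[[\xi_1,\dots,\xi_n]]$. Then $G$ acts on both $y$ and $\xi$ by permutations within clusters, and by sign changes in the mirrored clusters.

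Let $J$ be the union of the marked clusters that are not mirrored. Let $J'$ be the union of the mirrored clusters that are not marked, and put $\theta=\prod_{i\in J'}\xi_i$. The active and reflecting walls fall into parallel families, indexed by linear forms $\alpha$:
\begin{itemize}\itemsep=0pt
\item[(A)] $\alpha=y_i\pm y_j$ is a root of $G$, or $\alpha=y_i$ in a marked mirrored cluster. There is a reflecting wall $\alpha=0$, and there are active walls $\alpha=\pm\mu$ for some $\mu\ge0$.
\item[(B)] $\alpha=y_i$ with $i\in J'$. There is only the reflecting wall $\alpha=0$.
\item[(C)] $\alpha=y_i$ with $i\in J$. There is only the active wall $\alpha=0$.
\end{itemize}
Put $\mu=0$ in cases (B) and (C). We call $|\alpha|\le\mu$ the \emph{slab} of $\alpha$, and we call a generic point \emph{far} if it lies in no slab. The chamber of a far point contains an open cone.

Up to units, a wall contributes to $c(y',y)$ as follows. A reflecting wall that is not active contributes $\alpha(\xi)^{-1}$. An active wall that is not reflecting contributes $\alpha(\xi)$ in one direction, which we call \emph{costly}, and $1$ in the other. A wall that is both, which is case (A) with $\mu=0$, contributes $1$. By $G$-symmetry, in case (A) with $\mu>0$ the costly direction is outward for both active walls or inward for both.

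To treat the two sides of the walls (C) equally, put $S=\cO[\sqrt{\xi_i}:i\in J]$. This is a regular local ring on which $G$ acts, permuting the square roots. Let $\sigma(y)\subset J$ be the set of $i$ for which $y$ lies on the side of $y_i=0$ that is costly to enter. Define
\[
\omega(y)=\prod_{i\in\sigma(y)}\sqrt{\xi_i},\qquad\cH'(y',y)=\omega(y')^{-1}\cH(y',y)\,\omega(y),
\]
and define $c'$ and $\psi'$ in the same way. Since $g\omega(y)=\omega(gy)$, Lemma~\ref{lm:wall}(c) holds for $\cH'$. A wall (C) now contributes $\sqrt{\xi_i}$ in either direction.

\begin{Lemma}\label{lm:far}
If $E$ and $E'$ are far, then $\cH'(E',E)\subset\theta^{-1}(S\rtimes G)$. Moreover $\cH'(E',E)$ contains the product of the $\sqrt{\xi_i}$ over the symmetric difference of $\sigma(E)$ and $\sigma(E')$.
\end{Lemma}

\begin{proof}
If no active or reflecting wall separates $y$ and $y'$, then $1$ lies in both $\cH'(y',y)$ and $\cH'(y,y')$. So we may move $E$ and $E'$ within their components of the complement of the slabs. Put them in general position and dilate them. Then for every $g\in G$ the segment from $gE$ to $E'$ crosses the slabs one at a time.

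Let $y,y'$ be far points just before and just after one slab. In cases (A) and (B) let $s$ be the reflection in $\alpha=0$; it fixes $\omega(y)=\omega(y')$. The contributions listed above give:
\begin{itemize}\itemsep=0pt
\item in case (A), $\psi'(y',y)=f+f's$ with $f,f'\in\cO^\times$, because the pole at the reflecting wall cancels against exactly one zero;
\item in case (B), $\psi'(y',y)=f\partial_if'$ with $f,f'\in\cO^\times$ and $\partial_i=\xi_i^{-1}(1-s)$;
\item in case (C), $\psi'(y',y)\in\cO^\times\sqrt{\xi_i}$.
\end{itemize}
By Lemma~\ref{lm:wall}(c), $\cH'(E',E)$ lies in the algebra generated by $S\rtimes G$ and the $\partial_i$, $i\in J'$. This algebra is spanned over $S$ by the elements $\partial_{i_1}\cdots\partial_{i_k}g$ with distinct indices. This proves the inclusion.

In cases (A) and (B) the points $sy$ and $y'$ lie in the same component of the complement of the slabs. Hence $s\in\cH'(y',y)$, and the formulas for $\psi'$ give $1\in\cH'(y',y)$. Multiplying along the segment from $E$ to $E'$ proves the second statement.
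\end{proof}

Fix $y\in\Sigma$. For each $\sigma\subset J$ choose a far point $E_\sigma$ with $\sigma(E_\sigma)=\sigma$. Inside $\operatorname{Frac}(S)\rtimes G$ put
\[
\mathcal P=\bigoplus_\sigma\cH'(E_\sigma,y),\qquad\mathcal Q=\bigoplus_\sigma\cH'(y,E_\sigma).
\]
The sums are direct, because for each $g$ the coefficients of $g$ in different summands involve different products of square roots. By Lemma~\ref{lm:far}, $\mathcal P$ is a left $S$-module and $\mathcal Q$ is a right $S$-module. By the same lemma,
\[
\langle a,b\rangle=\theta\cdot(\text{coefficient of $1\in G$ in $ab$})
\]
is an $S$-bilinear pairing $\mathcal P\times\mathcal Q\to S$.

\begin{Lemma}\label{lm:dual}
The $S$-module $\mathcal P$ is free of rank $|G|$, and the pairing is perfect.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lm:wall}(c), $\mathcal P$ is free of rank $2^{|J|}|G|$ over $\cO$. So it has depth $n$ over the regular local ring $S$. By the Auslander--Buchsbaum formula it is free over $S$, of rank $|G|$.

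Let $\Theta=\prod_{i\in J}\sqrt{\xi_i}$. Let $\pi\colon S\to\cO$ extract the coefficient of $\Theta$ in the basis of square-free monomials. Then $\pi$ freely generates the $S$-module $\operatorname{Hom}_\cO(S,\cO)$. So it suffices to show that $\pi\langle\cdot,\cdot\rangle$ is perfect over $\cO$.

This form pairs $\cH'(y,E_\sigma)$ only with $\cH'(E_{\bar\sigma},y)$, where $\bar\sigma=J\setminus\sigma$. In the triangular bases of Lemma~\ref{lm:wall}(c), the determinant of that block is
\begin{equation}\label{det}
\prod_{g\in G}\theta\,\Theta^{-1}\,c'(E_{\bar\sigma},gy)\,c'(gy,E_\sigma).
\end{equation}
We compute the exponent of each $\alpha(\xi)$ in \eqref{det}.

In case (C), for each $g$ exactly one of the two galleries crosses the wall. This cancels the corresponding factor of $\Theta^{-1}$.

In cases (A) and (B), group $g$ with $sg$, where $s$ is the reflection in $\alpha=0$. This gives two galleries ending at $E_{\bar\sigma}$ and two starting at $E_\sigma$. Exactly one gallery of each pair crosses the reflecting wall. In case (B) the resulting exponent $-2$ cancels against $\theta^2$.

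In case (A), suppose first that $gy$ lies outside the slab. Then each gallery crosses the whole slab or none of it, and contributes exponent $0$. If $gy$ lies inside the slab, the four galleries make two outward and two inward crossings of active walls. Exactly two of these are costly, which cancels the exponent $-2$.

Hence \eqref{det} is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:int}]
Take dual $S$-bases $a_k$ of $\mathcal P$ and $b_k$ of $\mathcal Q$. Write $\theta a_k=\sum_gA_{kg}\,g$ and $b_k=\sum_gg^{-1}B_{gk}$. Duality says that $AB=1$. Hence $BA=1$, and
\[
\sum_kb_k\,\theta\,a_k=\sum_{g,h}g^{-1}(BA)_{gh}\,h=|G| .
\]
Split $b_k$ and $a_k$ into their components, and conjugate the identity by $\omega(y)$. It becomes a sum of terms in
\[
\cH(y,E_\sigma)\;\omega(E_\sigma)\,\omega(E_{\sigma'})^{-1}\;\cH(E_{\sigma'},y).
\]
The terms with $\sigma=\sigma'$ lie in $L\rtimes G$. The others have coefficients in the $L$-span of the non-trivial square-free monomials in the $\sqrt{\xi_i}$, so their sum is zero. Since $|G|\ne0$ in $\F$,
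\[
1\in\sum_\sigma\cH(y,E_\sigma)\,\cH(E_\sigma,y).
\]
As $M(y)\ne0$, some $M(E_\sigma)$ is non-zero. The chamber of this far point has the required property.
\end{proof}

\section{Proof of the simplicity criterion}\label{se:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The conditions are necessary by Theorem~\ref{th:basic} and Lemma~\ref{lm:res}. Assume that they hold, and let $I$ be a two-sided ideal with $0\ne I\ne\cH$. By Lemma~\ref{lm:meet}, $\mathfrak a=I\cap\cA$ is a non-zero proper ideal of $\cA$. So $\delta=\dim\cA/\mathfrak a<n$.

Choose a minimal prime $\mathfrak p$ over $\mathfrak a$ with $\dim\cA/\mathfrak p=\delta$. Let $\F$ be the algebraic closure of $\operatorname{Frac}(\cA/\mathfrak p)$, and let $u_i\in\F$ be the image of $z_i$. Put
\[
M=(\cH/I)\otimes_\cA\F .
\]
The localisation $(\cH/I)\otimes_\cA\cA_{\mathfrak p}$ contains $(\cA/\mathfrak a)_{\mathfrak p}\ne0$, and it is annihilated on the right by a power of $\mathfrak p$. Hence $M\ne0$. The module $M$ is generated by a vector of weight $u$. By Lemma~\ref{lm:pbw} and \eqref{cross}, it is a direct sum of generalised weight spaces with weights in $Wu$. Since $\mathfrak a$ annihilates $M$, all its weights lie in the zero set of $\mathfrak a$, which has dimension $\delta$.

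Suppose that $\Sigma$ contains a chamber whose recession cone has dimension $\delta'$. This cone is rational, so it contains linearly independent integer vectors $\nu_1,\dots,\nu_{\delta'}$. Let $y\in wA_0$ be a point of the chamber. For every non-negative integer combination $\nu$ of the $\nu_j$, the point
\[
x(u,y+\nu)=w^{-1}(q^{-\nu}u)
\]
is a weight of $M$. Since $q$ is not a root of unity, the Zariski closure of these points has dimension $\delta'$. Therefore $\delta'\le\delta<n$.

If $t\in q^{\Z\setminus\{0\}}$, this contradicts Proposition~\ref{pr:int}.

Otherwise let $n'$ be the number of $u_i$ that are transcendental over $\C$. Then $n'\ge\delta$, and these indices form a union of clusters. By Proposition~\ref{pr:gen}, the factors of any chamber in these clusters contribute $n'$ to the dimension of its recession cone. So $n'<n$, and there is a further cluster. Applying Proposition~\ref{pr:gen} to it gives a chamber in $\Sigma$ with $\delta'\ge n'+1>\delta$. This is again a contradiction, so $\cH$ is simple.
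\end{proof}

\end{document}
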